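\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{question}{Question}
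\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\title{The growth of Morita Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for a fixed prime $\ell$, the largest Morita Frobenius number of an $\ell$-block of defect at most $d$ is $\exp(\Theta(\sqrt{d\log d}))$. For the lower bound we realise each $n$ as the Morita Frobenius number of a block whose defect is linear in the sum of the prime power factors of $n$. The blocks used by Eisele and Livesey have defect exponential in $n$. The upper bound applies to all finite groups and depends on the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of prime characteristic $\ell$. The Frobenius twist $A^{(\ell^n)}$ of a finite-dimensional $k$-algebra $A$ is the ring $A$ with $\lambda\in k$ acting as $\lambda^{\ell^{-n}}$. The following invariant is due to Kessar~\cite{Kes}.

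\begin{defi}
The \emph{Morita Frobenius number} $\mf(A)$ is the least $n\geq1$ for which the $k$-algebras $A$ and $A^{(\ell^n)}$ are Morita equivalent.
\end{defi}

Every other such $n$ is a multiple of $\mf(A)$. Let $\sigma$ be the ring automorphism of a group algebra $kG$ which raises coefficients to the $\ell$-th power. For a block $B$ of $kG$ we have $B^{(\ell^n)}\cong\sigma^n(B)$.

The first blocks with $\mf(B)>1$ were found by Benson and Kessar~\cite{BK}. A block with a normal abelian defect group and abelian inertial quotient has $\mf(B)\leq2$ by \cite{BKL}, and a block of a quasi-simple group has $\mf(B)\leq4$ by \cite{FK}. Following work of Livesey~\cite{Liv} over a discrete valuation ring, Eisele and Livesey~\cite{EL} proved that every $n\in\N$ is the Morita Frobenius number of a block. Their block has defect at least $2(\ell^n+1)$, and they observe that this is compatible with a bound for $\mf(B)$ logarithmic in the rank of the defect group. For any choice of parameters in their construction, $\mf(B)$ is smaller than the defect.

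In the other direction, Benson and Kessar asked whether $\mf(B)$ is bounded in terms of the defect group \cite[Question 6.1]{BK}. This follows from Donovan's conjecture, a proof of which is announced in the recent preprint \cite{OAI}. The main theorem there is a finiteness statement and gives no rate of growth. This leaves the following.

\begin{question}
How large is $M_\ell(d)$, the supremum of $\mf(B)$ over all $\ell$-blocks $B$ of finite groups of defect at most $d$?
\end{question}

If $n=n_1\cdots n_t$, where the $n_j>1$ are powers of distinct primes, put $\Sigma(n)=n_1+\dots+n_t$. Note that $\Sigma(n)\leq n$. Our main result (see Theorems~\ref{thm lower} and~\ref{thm upper}) is as follows.

\begin{thm*}
\begin{enumerate}
\item For every $n\in\N$ there is an $\ell$-block $B$ with $\mf(B)=n$ and defect at most $4\Sigma(n)+18$. It has one simple module, a normal defect group of class two, and abelian inertial quotient.
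\item There is a constant $C$, depending only on $\ell$, with the following property. If $d\geq2$ and $B$ is any $\ell$-block of defect at most $d$, then $\log\mf(B)\leq C\sqrt{d\log d}$, and the distinct prime divisors of $\mf(B)$ have sum at most $Cd$.
\end{enumerate}
\end{thm*}

So the defect in (1) is optimal up to a constant factor for every squarefree $n>1$. Landau's function $g(x)=\max\{n\mid\Sigma(n)\leq x\}$ satisfies $\log g(x)\sim\sqrt{x\log x}$ by \cite{Lan}, and we obtain the order of magnitude of $\log M_\ell(d)$.

\begin{cor*}
As $d\to\infty$,
\[
\left(\tfrac12-o(1)\right)\sqrt{d\log d}\ \leq\ \log M_\ell(d)\ \leq\ C\sqrt{d\log d}.
\]
In particular, no polynomial in the defect or in the rank of the defect group bounds Morita Frobenius numbers.
\end{cor*}

We do not determine the best constant in the exponent, nor the growth among blocks with abelian defect groups.

As in \cite{BK,EL}, our examples are obtained by twisting a group algebra by the cocycle of a Heisenberg group. In \cite{EL} a non-abelian inertial quotient prevents the Frobenius map from being realised by an automorphism. Here the commutator map of the defect group does this, which requires much less room.

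The upper bound rests on the Jordan decomposition of Bonnaf\'e, Dat and Rouquier \cite{BR,BDR} and on Dade's theory of block extensions \cite{Dad}. The use of crossed products in this context goes back to K\"ulshammer~\cite{Kul}. The treatment of field automorphisms by restriction of scalars is taken from Digne~\cite{Dig} and Ruhstorfer~\cite{Ruh2}. Two further ideas also feature in \cite{OAI}: controlling only a Sylow $\ell$-subgroup of the acting group while tolerating scalar errors, and removing a large $\ell'$-kernel. We use no result of that preprint.

The blocks are defined in \S\ref{sec setup}, their quadratic relations are found in \S\ref{sec rel}, and their Morita Frobenius numbers in \S\ref{sec mor}. The remaining sections are independent of these and have their own notation. We estimate Schur multipliers in \S\ref{sec mult}, apply this to block extensions in \S\ref{sec ext}, treat groups of Lie type in \S\ref{sec jordan}, and prove the upper bound in \S\ref{sec upper}.

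\subsection*{Notation}
Implied constants depend at most on $\ell$, and $d\geq2$ throughout. The $s$-part of an integer $a$ is $a_s$. For $a$ prime to $\ell$ we write $o_\ell(a)$ for the order of $\ell$ modulo $a$, so that $o_\ell(ab)\leq b\,o_\ell(a)$. For a finite group $X$ we write $m(X)$ for the exponent of $H^2(X,k^\times)$. Commutators are $[g,h]=ghg^{-1}h^{-1}$.

\section{Setup}\label{sec setup}

Write $n=n_1\cdots n_t$ as above. Let $F_j\subset k$ be the field with $\ell^{n_j}$ elements, and let $\gamma_j$ generate $F_j^\times$, which has order $r_j=\ell^{n_j}-1$. Put $F_j'=F_j$, unless $|F_j|=4$, in which case put $F_j'=F_j\times F_j$. Consider the product of fields
\[
K=\F_\ell\times\F_\ell^2\times\F_\ell^3\times\prod_{j=1}^t(F_j\times F_j').
\]
We define $v,w\in K$ by giving the pair $(v,w)$ in each field. It is $(1,0)$ in the first field, $(0,1)$ in the next two, $(1,1)$ in the next three, and $(1,\gamma_j)$ in each field of $F_j\times F_j'$. Set $U=\F_\ell v+\F_\ell w$ and
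\[
D=\left\{\begin{pmatrix}1&u&y\\0&1&x\\0&0&1\end{pmatrix}\ \middle|\ u\in U,\ x,y\in K\right\}.
\]
Then
\begin{equation}\label{eqn defect}
\log_\ell|D|=2\dim_{\F_\ell}K+2\leq4\Sigma(n)+18.
\end{equation}

Let $H_j$ be the Heisenberg group over $\Z/r_j\Z$. It is generated by $g_j$ and $g_j'$ of order $r_j$, and $z_j=[g_j,g_j']$ is central of order $r_j$. Put $H=\prod_jH_j$ and $Z=\langle z_1,\dots,z_t\rangle$. Let $g_j$ act on $D$ by multiplying the $F_j$-components of $x$ and $y$ by $\gamma_j$, and let $g_j'$ do the same to the $F_j'$-components. Then $H/Z$ acts faithfully on $D$.

\begin{defi}
Let $G=D\rtimes H$. Define $\theta:Z\to k^\times$ by $\theta(z_j)=\gamma_j^{-1}$, let $e_\theta\in kZ$ be the corresponding idempotent, and set $B=kGe_\theta$ and $B_0=C_B(H)$.
\end{defi}

The form $\theta([-,-])$ on $H/Z$ is non-degenerate, so $kHe_\theta$ is a matrix algebra. Hence $B$ has a single simple module, and is a block with defect group $D$ and inertial quotient $H/Z$. Moreover $B\cong B_0\otimes_k kHe_\theta$, and the local algebra $B_0$ is the basic algebra of $B$.

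Let $\mathcal X$ be the set of $\F_\ell$-algebra homomorphisms $K\to k$. We say that $\mu\in\mathcal X$ has \emph{type $(j,i)$}, where $i\in\Z/n_j\Z$, if it is the projection onto $F_j$ followed by the $\ell^i$-th power map. \emph{Type $(j,i)'$} is defined in the same way using a field of $F_j'$. The other six elements of $\mathcal X$ are called \emph{marked}. Set
\[
q_{\mu\nu}=q_{\nu\mu}^{-1}=\gamma_j^{\ell^{i+h}}\quad\text{if $\mu$ has type $(j,i)$ and $\nu$ has type $(j,h)'$,}
\]
and $q_{\mu\nu}=1$ for all other pairs. Each $\mu$ induces a non-zero linear form on the plane $U_k=k\otimes_{\F_\ell}U$. We denote its kernel by $U_\mu$.

\section{Generators and relations for $B_0$}\label{sec rel}

Let $V=J(B_0)/J^2(B_0)$, and let $R$ be the kernel of the multiplication map $V\otimes_kV\to J^2(B_0)/J^3(B_0)$. We omit tensor signs in elements of $V\otimes_kV$.

\begin{prop}\label{prop rel}
We may identify $V$ with $U_k\oplus\bigoplus_{\mu\in\mathcal X}kx_\mu$ in such a way that $R$ is spanned by the elements
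\[
x_\mu x_\nu-q_{\mu\nu}x_\nu x_\mu,\qquad vw-wv,\qquad ux_\mu-x_\mu u\quad(u\in U_\mu),
\]
together with $v^2$, $w^2$ and all $x_\mu^2$ if $\ell=2$.
\end{prop}

\begin{proof}
We first consider $kD$. Since $v$ and $w$ generate the unit ideal of $K$, the derived subgroup $D'$ is given by $u=x=0$. It is central and elementary abelian, and $D$ has exponent $\ell$ if $\ell$ is odd. So the Jennings series of $D$ is $D>D'>1$.

Let $x_\mu$ and $y_\mu$ be the primitive idempotents belonging to $\mu$ in the two copies of $k\otimes K$. The associated restricted Lie algebra over $k$ has basis $v,w,x_\mu$ in degree one and $y_\mu$ in degree two. Its brackets are $[u,x_\mu]=\mu(u)y_\mu$ for $u\in U_k$, all others being zero. The $\ell$-th power map vanishes on the basis, because $U$ and the two copies of $K$ are elementary abelian subgroups of $D$. By the Jennings--Quillen theorem \cite{Qui}, the graded algebra of $kD$ for the radical filtration is the restricted enveloping algebra. The Poincar\'e--Birkhoff--Witt theorem now gives the assertion for $kD$, with every $q_{\mu\nu}$ replaced by $1$.

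Call $a\in kD$ \emph{homogeneous of weight} $\chi\in\Hom(H/Z,k^\times)$ if $gag^{-1}=\chi(g)a$ for all $g\in H$. Choose $h_\chi\in H$ with $\theta([g,h_\chi])=\chi(g)^{-1}$ for all $g\in H$, taking $h_1=1$. As in \cite[\S5]{EL}, the rule $\iota(a)=ah_\chi e_\theta$ defines a linear bijection $kD\to B_0$, since the $h_\chi$ form a transversal of $Z$ in $H$. If $a$ and $b$ have weights $\chi$ and $\eta$, then
\begin{equation}\label{eqn twist}
\iota(a)\iota(b)=\eta(h_\chi)\,ab\,h_\chi h_\eta e_\theta,\qquad
\iota(b)\iota(a)=ba\,h_\chi h_\eta e_\theta.
\end{equation}
The second formula holds because $\iota(a)$ commutes with $h_\eta$.

Thus $\iota(a)\iota(b)$ is $\iota(ab)$ times a non-zero scalar, which depends only on $\chi$ and $\eta$ and is $1$ if either is trivial. It follows that $\iota(J^i(kD))=J^i(B_0)$ for all $i$, and that $R$ arises from the relations of $kD$ by rescaling homogeneous tensors. The elements of $U_k$ have trivial weight, so only the relations between $x_\mu$ and $x_\nu$ change. If $\mu$ has type $(j,i)$, then the weight $\chi$ of $x_\mu$ sends $g_j$ to $\gamma_j^{\ell^i}$ and the other generators to $1$. Hence $h_\chi\in(g_j')^{\ell^i}Z$. Similarly $h_\chi\in g_j^{-\ell^i}Z$ for type $(j,i)'$. So the factor $\eta(h_\chi)$ in \eqref{eqn twist} is $q_{\mu\nu}$.
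\end{proof}

\section{Morita equivalences}\label{sec mor}

\begin{lemma}\label{lemma torus}
Suppose that $B$ is Morita equivalent to $B^{(\ell^a)}$. Then there are a permutation $\pi$ of $\mathcal X$ and a bijection $\psi:U_k\to U_k$, semilinear with respect to $\lambda\mapsto\lambda^{\ell^a}$, such that
\[
q_{\pi\mu,\pi\nu}=q_{\mu\nu}^{\ell^a}\quad\text{and}\quad\psi(U_\mu)=U_{\pi\mu}\qquad\text{for all $\mu,\nu\in\mathcal X$.}
\]
\end{lemma}

\begin{proof}
As $B_0$ is basic, $B_0\cong B_0^{(\ell^a)}$. This gives a semilinear bijection $\psi$ of $V$ which preserves $R$.

Let $\bH\leq\GL(V)$ be the stabiliser of $R$, a linear algebraic group. By Proposition~\ref{prop rel} it contains the torus $\bT$ of all maps acting by scalars on $U_k$ and on each $kx_\mu$. An element of $C_\bH(\bT)$ preserves these subspaces. It therefore preserves each line
\[
U_\mu=\{u\in U_k\mid ux_\mu-x_\mu u\in R\}.
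\]
At least three of these lines are distinct, so the element is a scalar on $U_k$. Hence $C_\bH(\bT)=\bT$, and $\bT$ is a maximal torus of $\bH$.

Now $\psi\bT\psi^{-1}$ is a torus of $\bH$ of the same dimension, and is therefore conjugate to $\bT$. After composing with an element of $\bH$ we may assume that $\psi$ normalises $\bT$. Then $\psi$ permutes the weight spaces of $\bT$, so $\psi(U_k)=U_k$ and $\psi(kx_\mu)=kx_{\pi\mu}$ for some permutation $\pi$. Applying $\psi$ to the relations gives the result.
\end{proof}

\begin{thm}\label{thm lower}
The block $B$ has defect at most $4\Sigma(n)+18$, and $\mf(B)=n$.
\end{thm}

\begin{proof}
The defect is given by \eqref{eqn defect}. Since $\sigma^n$ fixes $e_\theta$, the number $a=\mf(B)$ divides $n$. It remains to show that each $n_j$ divides $a$. Take $\pi$ and $\psi$ as in Lemma~\ref{lemma torus}.

The marked $\mu$ are precisely those with $q_{\mu\nu}=1$ for all $\nu$, so $\pi$ permutes them. The lines $kw$, $kv$ and $k(w-v)$ equal $U_\mu$ for exactly one, two and three marked $\mu$, respectively. Hence $\psi$ fixes all three lines, and multiplies $v$ and $w$ by the same scalar. It follows that
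\[
\psi\bigl(k(w-\lambda v)\bigr)=k(w-\lambda^{\ell^a}v)\qquad\text{for all $\lambda\in k$.}
\]
For types $(j,i)$ and $(j,i)'$ we have $U_\mu=k(w-\gamma_j^{\ell^i}v)$, and the elements $\gamma_j^{\ell^i}$ are distinct for distinct pairs $(j,i)$.

Let $\mu$ and $\nu$ have types $(j,0)$ and $(j,0)'$. Then $\pi\mu$ and $\pi\nu$ have types $(j,a)$ and $(j,a)'$ in some order, because $q_{\pi\mu,\pi\nu}\neq1$. If $\pi\mu$ has type $(j,a)$, then $\gamma_j^{\ell^{2a}}=\gamma_j^{\ell^a}$. So $\ell^a\equiv1\pmod{\ell^{n_j}-1}$, and $n_j$ divides $a$.

Otherwise $\ell^a\equiv-1\pmod{\ell^{n_j}-1}$. Reducing $a$ modulo $n_j$ gives $\ell^{n_j}-1\leq\ell^{n_j-1}+1$, which forces $|F_j|=4$. But then $q_{\mu\xi}\neq1$ for four elements $\xi\in\mathcal X$, while $q_{\pi\mu,\xi}\neq1$ for only two. This is a contradiction.
\end{proof}

\section{Schur multipliers and linear groups}\label{sec mult}

We turn to the upper bound. Estimates of the following kind are well known (compare \cite{Sam}).

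\begin{lemma}\label{lemma infl}
Let $T$ be a normal subgroup of a finite group $X$. Put $n=2\exp(T)$ if $T$ is abelian, or $n=m(T)$ if $T$ is perfect or an $\ell$-group. In either case $m(X)$ divides $n\,m(X/T)$.
\end{lemma}

\begin{proof}
Let $\hat X$ be a central extension of $X$ by $k^\times$ with class $\alpha$, and let $\hat T$ be the preimage of $T$. It suffices to find an $\hat X$-invariant homomorphism $\hat T\to k^\times$ extending the $n$-th power map of $k^\times$. Factoring out its kernel then shows that $\alpha^n$ is inflated from $X/T$.

In the first case $x\mapsto x^n$ will do, since commutators in $\hat T$ are central of order dividing $n/2$. In the second case such a homomorphism exists because $\alpha^n$ is trivial on $T$. It is unique, and hence invariant, because $\Hom(T,k^\times)=1$.
\end{proof}

If $A$ is an abelian $\ell'$-subgroup of $\GL_r(\ell)$, then $o_\ell(\exp A)$ is the least common multiple of the dimensions of its irreducible constituents. Hence
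\begin{equation}\label{eqn abelian}
\Sigma(o_\ell(\exp A))\leq r.
\end{equation}
Let $\Pi(X)$ be the set of primes which are the order of an abelian composition factor of $X$, or which divide the order of the Schur multiplier of a non-abelian one.

We use Pyber's theorem: the product of the orders of the abelian composition factors of a primitive permutation group of degree $t$ is at most $t^{13/4}$ (see \cite{Pyb} and \cite[\S6]{GMP}). For multipliers, outer automorphisms and minimal degrees of simple groups we refer to \cite[Chapter 5]{KL}.

\begin{lemma}\label{lemma linear}
Let $\Gamma\leq\GL_r(\ell)$ be completely reducible, where $r\leq d$. Then $\Gamma$ has an abelian normal $\ell'$-subgroup $A$ such that the primes in $\Pi(\Gamma/A)$ have sum $O(d)$.
\end{lemma}

\begin{proof}
Call a prime \emph{large} if it exceeds $c\sqrt d$. The constant $c$ is chosen so that the primes shown below to be $O(\log d)$ are not large. The primes which are not large have sum $O(d)$, so we ignore them.

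\emph{Step 1: primitive permutation groups whose degrees have product at most $d^2$ contribute $O(1)$ large primes in total.} For abelian composition factors this follows from Pyber's theorem. A prime $s\geq5$ divides the order of the multiplier of a simple group only if that group is linear or unitary of some degree $n$ divisible by $s$. Such a group has minimal permutation degree at least $2^{n-1}$. A non-abelian composition factor of a permutation group of degree $t$ has a faithful action of degree at most $t$. Hence $s=O(\log d)$.

\emph{Step 2: a primitive irreducible group $\Gamma_1\leq\GL_{r_1}(\ell)$, with $r_1\leq d$.} Let $A_1$ be a maximal abelian normal subgroup and let $C=C_{\Gamma_1}(A_1)$. We claim that the large primes in $\Pi(\Gamma_1/A_1)$ have sum $O(r_1)$.

We recall the standard structure of such groups. The group $A_1$ is cyclic of order prime to $\ell$, and $\Gamma_1/C$ is cyclic of order dividing $r_1$. The quotient $F(C)/A_1$ is a direct sum of symplectic spaces over prime fields, of order $e^2$ with $e\leq r_1$. Finally, $C/F(C)$ embeds in the product of the corresponding symplectic groups and $\Aut(E(C))$.

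The primes dividing $r_1$ or $e$ have sum at most $2r_1$. The irreducible constituents of $C$ on $F(C)/A_1$ give affine primitive groups whose degrees have product $e^2$. By Step 1 they contribute $O(1)$ large primes. Each of these divides the order of one of the symplectic groups, so is at most $e+1$.

Let $L_1,\dots,L_h$ be the components of $C$. The natural module is homogeneous for $E(C)$, so its absolutely irreducible constituents are faithful. They are tensor products of modules for the $L_i$, of dimensions $d_i\geq2$ with $\prod d_i\leq r_1$. In particular $h=O(\log d)$. Any remaining large prime $s$ therefore divides the order of the multiplier or of the outer automorphism group of some $L_i/Z(L_i)$. This group is of Lie type over a field of order $p^a$, and one of two cases occurs.

In the first case it is linear or unitary of degree divisible by $s$. That degree is at most $d_i$, so these primes have sum at most $r_1$.

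In the second case $s$ divides $a$. If $p\neq\ell$, the Landazuri--Seitz bounds give $a=O(\log d)$. So $p=\ell$. Then $L_i$ has a section $\operatorname{PSL}_2(\ell^a)$ or $\operatorname{Sz}(\ell^a)$, and hence an element of order $(\ell^a-1)/\gcd(2,\ell-1)$. One such element from each of these components generates an abelian $\ell'$-group $A'$, and every prime $s$ in question divides $o_\ell(\exp A')$. By \eqref{eqn abelian} these primes have sum at most $r_1$. The claim follows.

\emph{Step 3: the general case.} Each irreducible summand of the natural module is a direct sum of $t$ subspaces of dimension $r_1$ which are permuted transitively, the stabiliser of one of them inducing a primitive group $\Gamma_1$. Let $A$ consist of the elements of $\Gamma$ which stabilise all these subspaces, in all summands, and act on each through the appropriate conjugate of $A_1$. This is an abelian normal $\ell'$-subgroup.

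Each composition factor of $\Gamma/A$ occurs in some $\Gamma_1/A_1$ or in one of the transitive groups. The composition factors of a transitive group of degree $t$ occur in primitive groups whose degrees have product $t$. By Step 1 they contribute $O(1)$ large primes, each at most $t$. Summing $O(t+r_1)$ over the summands gives $O(d)$.
\end{proof}

\section{Block extensions}\label{sec ext}

Let $N\lhd G$ be finite groups and let $b$ be a $G$-stable block idempotent of $kN$. Dade's group $G[b]\lhd G$ consists of the elements which induce inner automorphisms of $kNb$. Let $(P,e)$ be a maximal $b$-Brauer pair and put $H=N_G(P,e)$, so that $G=NH$. The inertial quotient $E=N_N(P,e)/PC_N(P)$ is an $\ell'$-group. The action of $N_N(P,e)$ on the simple quotient of $kC_N(P)e$ defines a central extension $\hat E$ of $E$ by $k^\times$, on which $H$ acts. We use two results of Dade (see \cite[\S3 and Corollary 12.6]{Dad} and \cite[Theorems 3.5 and 3.13]{Mur}).
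\begin{itemize}
\item[(D1)] Every central idempotent of $kGb$ is supported on $G[b]$.
\item[(D2)] $G[b]=NC_0$, where $C_0$ is the kernel of the action of $C_H(P)$ on $\hat E$.
\end{itemize}

\begin{prop}\label{prop mult}
Suppose that $b$ has defect at most $d$, and put $m=m(G/G[b])$. There are an $\ell'$-number $a$ with $\Sigma(o_\ell(a))\leq d$ and a set $\Pi$ of primes with sum $O(d)$ such that
\begin{enumerate}
\item $m_s$ divides $a$ for every prime $s\notin\Pi$;
\item $o_\ell(m_s)\leq4d^4$ for every prime $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma\leq\GL_r(\ell)$, with $r\leq d$, be the group induced by $H$ on the semisimplification of $P/\Phi(P)$. The kernel of $H/C_H(P)\to\Gamma$ is an $\ell$-group, so we may regard $E$ as a normal subgroup of $\Gamma$. Let $\bar H$ be the image of $H$ in $\Gamma\times\Aut(\hat E)$. The kernel $Y$ of $\bar H\to\Gamma$ embeds in $\Hom(E,k^\times)$. By (D2), the quotient $X$ of $G/G[b]$ by a suitable normal $\ell$-subgroup is a quotient of $\bar H$. By Lemma~\ref{lemma infl}, $m$ divides $m(X)$.

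Let $A$ be any abelian subgroup of $\Gamma$. Let $\bar A$ be its preimage in $\bar H$, and let $Y_A\leq Y$ consist of the characters which are trivial on $E\cap A$. As $\bar A$ centralises $E\cap A$, its action on the preimage of $E\cap A$ in $\hat E$ gives a homomorphism
\[
\bar A\longrightarrow A\times\Hom(E\cap A,k^\times)
\]
with kernel $Y_A$. So $\bar A/Y_A$ is abelian of exponent dividing $\exp A$.

For (1), take $A$ as in Lemma~\ref{lemma linear}, and put $a=\exp A$ and $\Pi=\Pi(\Gamma/A)\cup\{2\}$. Then $\Sigma(o_\ell(a))\leq d$ by \eqref{eqn abelian}. Since $E/(E\cap A)$ is normal in $\Gamma/A$, the prime divisors of $|Y_A|$ lie in $\Pi$. Continue the series $1\leq Y_A\leq\bar A$ by a chief series of $\bar H/\bar A\cong\Gamma/A$. Applying Lemma~\ref{lemma infl} along its image in $X$ proves (1).

For (2), let $s\neq\ell$. Let $\bar T$ be a Sylow $s$-subgroup of $\bar H$, with image $T$ in $\Gamma$. Over $k$ the group $T$ is monomial. This time let $A$ be its diagonal subgroup. As $\exp A$ is a prime power, it is the order of an eigenvalue, so $o_\ell(\exp A)\leq d$.

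The permutation $s$-group $T/A$ has a normal series with $u\leq\log_sd$ elementary abelian factors. A character of $E$ of $s$-power order is determined by its restriction to $E\cap T$. Hence $\bar T\cap Y_A$ has exponent dividing $s^u$. So $\bar T$ has a normal series with $u+2$ abelian factors, whose exponents divide $s^u,\ \exp A,\ s,\dots,s$. By restriction to a Sylow subgroup and Lemma~\ref{lemma infl}, $m_s$ divides $2^{u+2}s^{2u}\exp A$. Since $2^{u+2}s^{2u}\leq4d^3$, this proves (2).
\end{proof}

The next lemma relates multipliers to fields of definition.

\begin{lemma}\label{lemma descent}
Let $N\leq K\lhd G$ with $K/N$ an $\ell'$-group, and let $c$ be a $G$-stable block idempotent of $kK$ covering $b$. Let $Q$ be a power of $\ell$ with $b\in\F_QN$. Suppose that $U$ is a $G$-stable group of units of $\F_QKb$ which commute with $N$ and are homogeneous for the $K/N$-grading. Suppose further that the degree map $U\to K/N$ is onto, and that its kernel consists of scalars of order dividing an integer $j$.

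If $j\,m(G/K)$ divides $Q-1$, then $kGc$ is a matrix algebra over an algebra defined over $\F_Q$.
\end{lemma}

\begin{proof}
The $k$-span $\mathcal C$ of $U$ is a twisted group algebra of $K/N$, so it is semisimple, and $kKb=kNb\otimes_k\mathcal C$. Hence $c\in\mathcal C$, and $\mathcal S=\mathcal Cc$ is a $G$-stable matrix algebra. Therefore $kGc\cong\mathcal S\otimes_kA$, where $A$ is the centraliser of $\mathcal S$.

For $x\in G/K$ choose a representative $g_x$, and choose $\rho_x\in\mathcal S^\times$ acting on $\mathcal S$ as $g_x$ does. Put $t_x=g_x\rho_x^{-1}$. Identifying $kNb$ with $kNc$ we have $A=\bigoplus_xkNb\,t_x$, and $t_x$ acts on $kNb$ as $g_x$. Write $g_xg_yg_{xy}^{-1}b=n_{x,y}u_{x,y}$ with $u_{x,y}\in U$ and $n_{x,y}\in(\F_QNb)^\times$. Then
\[
t_xt_y=\omega(x,y)\,n_{x,y}t_{xy},\qquad\text{where }\omega(x,y)=u_{x,y}\rho_{xy}\rho_y^{-1}\rho_x^{-1}.
\]
Here $\omega(x,y)$ lies in both $\mathcal S$ and $A$, so it is a scalar.

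The elements $u_{x,y}u_{xy,z}$ and ${}^{g_x}u_{y,z}\,u_{x,yz}$ of $U$ have the same degree, so they differ by a $j$-th root of unity. By associativity in $G$, the same holds for $n_{x,y}n_{xy,z}$ and ${}^{g_x}n_{y,z}\,n_{x,yz}$. By associativity in $A$, it follows that $\omega^j$ is a $2$-cocycle. So $\omega^{j\,m(G/K)}$ is a coboundary, and after rescaling the $t_x$ we may assume that it is $1$. Then $\omega$ has values in $\F_Q$, and $\bigoplus_x\F_QNb\,t_x$ is an $\F_Q$-form of $A$.
\end{proof}

\section{Jordan decomposition}\label{sec jordan}

We call a simple group of Lie type \emph{generic} if it lies outside a fixed finite list. The list contains the groups with an exceptional multiplier or more than one defining characteristic, and the derived subgroups of the non-perfect groups of Lie type. A quasi-simple group is generic if its simple quotient is.

Let $S$ be the universal central extension of a direct power of a generic simple group of characteristic $p\neq\ell$. Each factor of $S$ has the form $\bG_0^{\gamma F_0^h}$. Here $\bG_0$ is simple and simply connected, $\gamma$ is a graph automorphism, and $F_0$ is the standard Frobenius map over $\F_p$. For types $B_2$ and $F_4$ with $p=2$, and $G_2$ with $p=3$, we take $F_0$ to be the exceptional isogeny instead. We regard this factor as the group of fixed points in $\bG_0^h$ of
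\[
(g_1,\dots,g_h)\longmapsto(\gamma F_0(g_h),F_0(g_1),\dots,F_0(g_{h-1})).
\]
Taking products gives $S=\bG^F$. Field automorphisms are now induced by twisted cyclic shifts. By Steinberg's description of automorphisms \cite[Theorem 2.5.1]{GLS}, we may therefore identify $\Aut(S)$ with the group of \emph{algebraic} automorphisms of $\bG$ commuting with $F$.

Let $\bG\leq\tilde\bG$ be a regular embedding, with $\tilde\bG=\bG$ if $F_0$ is an exceptional isogeny. Put $\tilde S=\tilde\bG^F$.

We recall some standard facts, for which see \cite{CE,GM}. Let $f\in Z(kS)$ be the Brou\'e--Michel idempotent of a semisimple $\ell'$-element $s$ of the dual group. We call such idempotents \emph{series}. Let $(\bT,\theta)$ be a pair in the rational series of $s$, and view $\theta$ as a character of the cocharacter lattice of $\bT$. Let $\Phi$ be the root system and $W$ the Weyl group, and put
\[
\Phi_\theta=\{\alpha\in\Phi\mid\theta(\alpha^\vee)=1\},\qquad\Phi_\bL=\{\alpha\in\Phi\mid\alpha^\vee\in\Q\Phi_\theta^\vee\}.
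\]
The $F$-stable Levi subgroup $\bL\geq\bT$ with roots $\Phi_\bL$ is dual to the smallest Levi subgroup containing the connected centraliser of $s$. We call $f$ \emph{isolated} if $\bL=\bG$. Put $L=\bL^F$, and let $e\in Z(kL)$ be the series containing $(\bT,\theta)$.
\begin{itemize}
\item[(S1)] All pairs belonging to $e$ are geometrically conjugate in $\bL$, so they define the same Levi subgroup. Every pair belonging to $f$ is $S$-conjugate to one of them. Hence $f$ determines $(\bL,e)$ up to $S$-conjugacy. The same holds for $\tilde\bG$.
\item[(S2)] The stabiliser of $\theta$ in $W$, modulo $W(\Phi_\theta)$, is an abelian $\ell'$-group. For $\tilde\bG$ this quotient is trivial.
\end{itemize}

Let $A\leq\Aut(S)$ and $N\leq S$ be the stabilisers of $(\bL,e)$. Put $\tilde\bL=\bL Z(\tilde\bG)$ and $\tilde L=\tilde\bL^F$, and let $A_0\lhd A$ be the image of $\tilde L$. By (S1), any element of $A$ can be modified by an element of $\bL$ so as to fix $(\bT,\theta)$. In particular $N/L$ is abelian, by (S2).

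\begin{lemma}\label{lemma parabolic}
Every $\ell$-subgroup $P$ of $A$ stabilises a parabolic subgroup of $\bG$ with Levi complement $\bL$.
\end{lemma}

\begin{proof}
The parabolic subgroup need not be $F$-stable. So we may treat one simple factor of $\bG$ from each $P$-orbit, together with its stabiliser in $P$. Assume therefore that $\bG$ is simple and $\bL\neq\bG$.

Modify the elements of $P$ by elements of $\bL$ in all ways that fix $(\bT,\theta)$. This gives a finite group of automorphisms of $\Phi$. Let $\Omega$ be a Sylow $\ell$-subgroup of it. Then $\Omega$ and $P$ induce the same permutation group on the parabolic subgroups with Levi complement $\bL$. If $\Omega\leq W$, then $\Omega\leq W(\Phi_\theta)\leq W(\Phi_\bL)$ by (S2), and $\Omega$ fixes all of them.

Otherwise the Dynkin diagram has an automorphism of order $\ell$. So either $\ell=2$ and $\Phi_\bL$ has only components of types $A$ and $D$, or $\ell=3$ and it has only components of type $A$. In both cases the finite group $\Z\Phi_\bL^\vee/\Z\Phi_\theta^\vee$ is an $\ell$-group. Hence $\theta$ is trivial on $\Z\Phi_\bL^\vee=\Z\Phi^\vee\cap\Q\Phi_\bL^\vee$.

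For $\alpha\notin\Phi_\bL$ put $y_\alpha=\sum_{w\in\Omega}w\alpha^\vee$. Then $\theta(y_\alpha)=\theta(\alpha^\vee)^{|\Omega|}\neq1$, so $y_\alpha\notin\Q\Phi_\bL^\vee$. Choose a rational linear form which vanishes on $\Phi_\bL^\vee$ and on no $y_\alpha$. The sum $\lambda$ of its $\Omega$-translates is $\Omega$-invariant, and $\lambda(\alpha^\vee)=0$ exactly when $\alpha\in\Phi_\bL$. The roots with $\lambda(\alpha^\vee)\geq0$ define the required parabolic subgroup.
\end{proof}

Let $\bU$ be the unipotent radical of a parabolic subgroup with Levi complement $\bL$, and consider
\[
\bY_\bU=\{g\bU\in\bG/\bU\mid g^{-1}F(g)\in\bU F(\bU)\}.
\]
Let $M=M_\bU$ be the $(kS,kL)$-bimodule $(k\otimes H_c^{\dim\bY_\bU}(\bY_\bU,\Z_\ell))e$. The group $A_0$ acts on $\bY_\bU$, and we write $\rho$ for its action on $M$. The analogous $(k\tilde S,k\tilde L)$-bimodule is $\tilde M=k\tilde S\otimes_{kS}M$. It is graded by $\tilde S/S\cong\tilde L/L$, and conjugation by $\tilde L$ on its identity component $M$ is given by $\rho$.

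The following two results hold for any connected reductive group with a Steinberg endomorphism, any stable Levi subgroup, and any semisimple $\ell'$-element $s$ of the finite dual Levi subgroup.
\begin{itemize}
\item[(J1)] If the dual Levi subgroup contains the centraliser of $s$, this bimodule induces a Morita equivalence between the algebras of the two series of $s$ \cite[Th\'eor\`eme B$'$]{BR}.
\item[(J2)] If it contains the connected centraliser of $s$, the bimodule is independent of the parabolic subgroup up to isomorphism \cite[Theorems 1.3 and 7.2]{BDR}.
\end{itemize}
We do not use the extension of $M$ to $N$ from \cite{BDR}, for which see the correction in \cite{Ruh1}. We do need an equivariant form of (J2), and we deduce it from (J2) itself.

\begin{lemma}\label{lemma indep}
For any two choices $\bU$ and $\bU'$ there is an isomorphism of bimodules $M_\bU\cong M_{\bU'}$ which commutes with $A_0$.
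\end{lemma}

\begin{proof}
If $\tilde\bG=\bG$ this is (J2). So assume that $F$ is a Frobenius map over $\F_p$. Choose a power $q$ of $p$ with $\ell\mid q-1$ such that the torus $\tilde\bG/\bG$, of dimension $j$ say, splits over $\F_q$. This torus embeds in the Weil restriction of $\mathbb G_m^j$ from $\F_q$ to $\F_p$. Let $\delta$ be the resulting homomorphism on $\tilde\bG$, and let $\bG'$ be the Weil restriction of $\GL_{q-1}^j$. The group
\[
\bH=\{(g,g')\in\tilde\bG\times\bG'\mid\delta(g)=\det g'\}
\]
is connected reductive, and the preimage $\bK$ of $\tilde\bL$ is a Levi subgroup. The idempotent $e$ is a sum of series of $\bK^F$. These satisfy the hypothesis of (J2), which involves only the coroots outside $\bL$. The corresponding bimodule is
\[
k\bH^F\otimes_{kS}M=\bigoplus_{g'\in\GL_{q-1}(q)^j}\tilde M_{\det g'}\otimes g',
\]
where $\tilde M$ is graded by means of $\delta$. By (J2) it is isomorphic to its counterpart for $\bU'$. We shall recover $M$ from it using only the two-sided action of $S'=\SL_{q-1}(q)^j$. We describe this for $j=1$; in general the same is done in each factor.

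Put $a=(q-1)/(q-1)_\ell$, and write $\F_q^{q-1}=\bigoplus_{i\in\Z/a\Z}V_i$ with $\dim V_i=(q-1)_\ell$. A Sylow $\ell$-subgroup $P_i$ of $\SL(V_i)$ is absolutely irreducible. So the centraliser $T$ of $P=\prod P_i$ in $\GL_{q-1}(q)$ consists of the maps $t$ acting by a scalar $t_i$ on each $V_i$. By the Frattini argument the determinant is surjective on $N_0=N_{\GL(V_0)}(P_0)$. Hence some $x\in S'$ normalises $P$ and maps each $V_i$ to $V_{i+1}$.

Let $\lambda:\F_q^\times\to k^\times$ have order $a$, and put $\psi(t)=\prod_i\lambda(t_i)^i$ and $\nu(t)=\prod_i\lambda(t_i)$. Then $T'=T\cap S'$ is the kernel of $\nu$, and $\psi(xtx^{-1})=\psi(t)\nu(t)$. Set $\varepsilon=\sum_{t\in T'}\psi(t)^{-1}t$.

The Brauer quotient of our bimodule for the conjugation action of $P$ is $\bigoplus_{t\in T}\tilde M_{\det t}\otimes t$. Its $\psi$-eigenspace for the left action of $T'$ is
\[
\bigoplus_{t\in T/T'}\tilde M_{\det t}\otimes t\varepsilon.
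\]
Conjugation by $x$ multiplies the summand indexed by $t$ by $\nu(t)$, so its fixed space is $M\otimes\varepsilon$. The isomorphism from (J2) thus induces an isomorphism $M_\bU\otimes\varepsilon\cong M_{\bU'}\otimes\varepsilon$. This commutes with $S$, with $L$, and with conjugation by all $(l,g')\in\bK^F$ such that $g'\in N_0$. Such an element acts as $\rho(l)\otimes1$, and every $l\in\tilde L$ occurs.
\end{proof}

For $a\in A$, an \emph{$a$-transport} is a linear bijection $\tau$ of $M$ such that
\[
\tau(gml)=a(g)\tau(m)a(l)\quad\text{and}\quad\tau\rho(x)\tau^{-1}=\rho(axa^{-1})
\]
for all $g\in S$, $m\in M$, $l\in L$ and $x\in A_0$. Transports exist by Lemma~\ref{lemma indep}, since $a$ maps $\bY_\bU$ isomorphically onto $\bY_{a(\bU)}$. For $n\in N$ choose a transport $\tau_n$, and define $t_n\in\End_S(M)$ by $t_n(m)=n\tau_n^{-1}(m)$.

\begin{lemma}\label{lemma end}
\begin{enumerate}
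\item The bimodule endomorphisms of $M$ which commute with $A_0$ form the commutative algebra $R=Z(k\tilde Le)\cap kL$, acting on the right.
\item $M$ is a progenerator for $kSf$, and $\End_S(M)$ is free over $kLe$ with basis $(t_n)_{n\in N/L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e$ as a sum of series $\tilde e$ of $\tilde L$. By (J1), each $\tilde M\tilde e$ is a progenerator for a series of $\tilde S$, with endomorphisms given by $k\tilde L\tilde e$. Every series of $\tilde S$ lying over $f$ occurs. So $\tilde M$ is a progenerator for $k\tilde Sf$. Its restriction to $S$ is a sum of copies of $M$, and hence $M$ is a progenerator for $kSf$.

It also follows that the bimodule endomorphisms of $\tilde M$ are given by $Z(k\tilde Le)$. Those which preserve the grading correspond to the endomorphisms in (1). This proves (1).

By (S1) for $\tilde\bG$ and the equality $\tilde S=S\tilde L$, two of the $\tilde e$ give the same series of $\tilde S$ exactly when they are $N$-conjugate. By (S1) and (S2) for $\tilde\bG$, the stabiliser of $\tilde e$ in $N$ is $L$. The extension of $t_n$ to $\tilde M$ satisfies $t_n(ml)=t_n(m)n^{-1}ln$ for all $l\in\tilde L$, so it maps $\tilde M\tilde e$ isomorphically onto $\tilde Mn^{-1}\tilde en$. Hence the $t_n$ form a basis of $\End_{\tilde S}(\tilde M)$ over $k\tilde Le$. Taking identity components gives (2).
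\end{proof}

For a finite group $G$ put $\|G\|=|G:O_{\ell'}(Z(G))|$.

\begin{prop}\label{prop reduce}
Let $G$ be a finite group with a normal subgroup $\bar S=S/Z_0$, where $Z_0\leq Z(S)$. Let $B$ be a block of $kG$ covering a $G$-stable block of $\bar S$. Suppose that the corresponding block $b$ of $S$ lies in a non-isolated series $f$. Then $B$ is Morita equivalent to a block of a finite group $G^*$ with $\|G^*\|<\|G\|$.
\end{prop}

\begin{proof}
The action of $G$ on $\bar S$ lifts to a homomorphism $G\to\Aut(S)$ whose image fixes $b$ and $f$.

Let $c$ and $c'$ be primitive idempotents of $R$. By Lemma~\ref{lemma end}, the $kS$-modules $Mc$ and $Mc'$ are isomorphic if $c$ and $c'$ are $N$-conjugate, and admit no non-zero homomorphisms otherwise. So $Mc$ is a progenerator for a direct factor $kSf_c$ of $kSf$, and $f_c$ determines the $N$-orbit of $c$. Choose $c$ with $bf_c=b$. Let $A_1$ be its stabiliser in $A$, and let $G_1\leq G$ and $N_1\leq S$ be the preimages of $A_1$. Transports show that $a(f_c)=f_{a(c)}$ for $a\in A$. Together with (S1) this gives $G=\bar SG_1$, and $f_c$ is $G$-stable.

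Consider the pairs $(a,\tau)$ with $a\in A_1$ and $\tau$ an $a$-transport of $Mc$. They form a group, in which the pairs $(x,\rho(x))$ with $x\in A_0$ form a normal subgroup. By Lemma~\ref{lemma end}(1), the quotient is an extension of $A_1/A_0$ by the abelian group
\[
(Rc)^\times=k^\times\times(1+J(Rc)).
\]
Let $P$ be a Sylow $\ell$-subgroup of $A_1$. By Lemma~\ref{lemma parabolic} the group $PA_0$ acts on some $\bY_{\bU'}$. By Lemma~\ref{lemma indep} the extension therefore splits over $PA_0/A_0$. Since $1+J(Rc)$ has $\ell$-power exponent, restriction to a Sylow $\ell$-subgroup is injective on cohomology with these coefficients. So the class of the extension lies in $H^2(A_1/A_0,k^\times)$. We can thus choose transports $\tau_a$ of $Mc$, for $a\in A_1$, which extend $\rho$ and are multiplicative up to a scalar cocycle inflated from $A_1/A_0$.

Bars will denote images modulo $Z_0$. The module $\mathcal M=kG\otimes_{kS}Mc$ is a progenerator for $kG\bar f_c$, and $B$ is a block of this algebra. The formula
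\[
(x\otimes m)\cdot h=xh\otimes\tau_h^{-1}(m)\qquad(h\in G_1)
\]
extends the right action of $\bar L$. It defines a homomorphism of $G/\bar S$-graded algebras
\[
k_\beta G_1\bar c\longrightarrow\End_G(\mathcal M)^{\mathrm{op}},
\]
where $\beta$ is a cocycle inflated from $A_1/A_0$. By Lemma~\ref{lemma end}(2) we have $\End_S(Mc)^{\mathrm{op}}\cong k_\beta N_1c$. Moreover $Mc$ is projective, and the left and right actions of $Z_0$ on it agree. Factoring out $Z_0$ therefore shows that our homomorphism is bijective on identity components. Its domain has a unit in every degree, so it is an isomorphism.

Realise $\beta$ by a central $\ell'$-extension of $A_1/A_0$, and let $G^*$ be its pullback to $G_1$. Then $B$ is Morita equivalent to a block of $G^*$. The centre of $G$ lies in $G_1$ and has central preimage in $G^*$. So $\|G^*\|\leq|G_1:O_{\ell'}(Z(G))|$. Finally, $L\neq S$, the group $N/L$ is abelian, and $S$ is perfect. Hence $N_1\neq S$ and $G_1\neq G$.
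\end{proof}

Isolated series are handled by the following observation (see \cite{FK} for more precise results).

\begin{lemma}\label{lemma isolated}
There is an absolute constant $c_0$ such that $\sigma^{c_0}$ fixes every block of $S$ in an isolated series.
\end{lemma}

\begin{proof}
We may assume that $S$ is quasi-simple. An isolated element $s$ of the adjoint dual group satisfies $s^{60}=1$, and is trivial in type $A$ \cite{Bon}. Hence $s^{\ell^4}=s$. Let $\kappa$ be the Galois automorphism which raises $\ell'$-roots of unity to the power $\ell^4$ and fixes roots of unity of $\ell$-power order. It acts on blocks as $\sigma^4$ and permutes the Lusztig series $\mathcal E(S,s)$. Each block in question contains some $\chi\in\mathcal E(S,s)$ by \cite[Theorem 9.12]{CE}. So it suffices to bound the length of the $\kappa$-orbit of $\chi$.

If $\bG_0$ has rank at most $8$, then $|\mathcal E(S,s)|$ is bounded, by Lusztig's Jordan decomposition. Otherwise $\bG_0$ is classical. Let $\tilde\chi\in\mathcal E(\tilde S,\tilde s)$ lie over $\chi$, where $\tilde s$ is an $\ell'$-element lifting $s$. The central element $\tilde s^{\ell^4-1}$ corresponds to a linear character $\lambda$ of $\tilde S/S$, and $\kappa$ multiplies each Deligne--Lusztig character in the series of $\tilde s$ by $\lambda$. For classical groups with connected centre, an irreducible character is determined by its multiplicities in Deligne--Lusztig characters (see \cite[\S6]{DM} and \cite[Chapter 4]{GM}). Thus $\kappa(\tilde\chi)=\lambda\tilde\chi$, and $\kappa$ permutes the constituents of $\tilde\chi|_S$. There are at most four of these in types $B$, $C$ and $D$. In type $A$ there is only one, since $\chi$ is unipotent.
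\end{proof}

\section{The upper bound}\label{sec upper}

\begin{thm}\label{thm upper}
Let $B$ be an $\ell$-block of a finite group $G$, of defect at most $d$. Then $\log\mf(B)=O(\sqrt{d\log d})$, and the distinct prime divisors of $\mf(B)$ have sum $O(d)$.
\end{thm}

\begin{proof}
\emph{Step 1: a minimal representative.} The defect is determined by the Cartan matrix. So we may assume that $\|G\|$ is minimal among groups with a block Morita equivalent to $B$. By the Fong--Reynolds theorem, every block of a normal subgroup covered by $B$ is then $G$-stable.

Put $Z=O_{\ell'}(Z(G))$. Suppose that $Z\leq X\lhd G$ and that $B$ covers a nilpotent block of $X$ with defect group $P_X$. By the K\"ulshammer--Puig theorem \cite{KP}, $B$ is Morita equivalent to a block of a twisted group algebra of a group of order $|P_X||G:X|$. Minimality forces $X=Z\times P_X$. It follows that $O_{\ell'}(G)=Z$, and that $B$ covers no block of central defect of a component of $G$.

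Put $N=O_\ell(G)E(G)$, so that $F^*(G)=NZ$. Let $b$ be the block idempotent of $N$ covered by $B$, with defect group $P$.

\emph{Step 2: the field of definition of $b$.} Let $N''$ be the product of the generic components of characteristic $\ell$. Let $N'$ be the product of $O_\ell(G)$ and the other components. As $Z(N'')$ is an $\ell'$-group, we have $b=b'b''$ and $kNb\cong kN'b'\otimes_kkN''b''$ for blocks $b'$ of $N'$ and $b''$ of $N''$.

By Proposition~\ref{prop reduce} and minimality, the blocks of the generic components in $N'$ lie in isolated series, so Lemma~\ref{lemma isolated} applies to them. By Schur's results, the character values of alternating groups and their double covers lie in composites of quadratic fields, so $\sigma^2$ fixes their blocks. Only finitely many other quasi-simple groups remain. After enlarging $c_0$ we therefore have $b'\in\F_qN'$, where $q=\ell^{c_0}$.

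For a component in $N''$, the blocks of positive defect have full defect and are determined by their central characters \cite[Theorem 6.18]{CE}. So $b''$ is defined over any finite field containing the $z$-th roots of unity, where $z=\exp Z(N'')$. The centre of such a component has order at most four, or the component is linear or unitary of degree $n$ and this order divides $n$. In the latter case $n(n-1)/2\leq d$. Thus $z$ divides $\lcm(1,\dots,y)$ for some $y=O(\sqrt d)$.

\emph{Step 3: the group $G[b]$.} Define $K$ by $K/N=O_{\ell'}(G[b]/N)$, and put $W=G[b]/K$. By (D2) we have $G[b]\leq NC_G(P)$. The group $P$ contains $O_\ell(G)$ and meets each component in a non-central subgroup. So $C_G(P)$ centralises $O_\ell(G)$ and normalises each component $L_i$. Since $C_G(F^*(G))\leq F^*(G)$, the group $G[b]/NZ$ is a subdirect product of subgroups $X_i\leq\Out(L_i)$. Hence $W$ embeds in $\prod_iX_i/O_{\ell'}(X_i)$.

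Each $X_i$ is solvable of derived length at most three, and all its subgroups can be generated by five elements. By the Hall--Higman lemma, the $\ell'$-part of $|X_i/O_{\ell'}(X_i)|$ divides $|\GL_5(\ell)|$. Applying Lemma~\ref{lemma infl} along the derived series of $W$ gives
\begin{equation}\label{eqn w}
m(G/K)\ \text{ divides }\ w\,m(G/G[b]),
\end{equation}
where $w$ is the $\ell'$-part of $(2|\GL_5(\ell)|)^3$.

Let $c$ be the block idempotent of $K$ covered by $B$. We claim that $B=kGc$. Define $K_1$ by $K_1/K=O_\ell(W)$. Then $c$ is a block of $K_1$, with a defect group $P_1$ such that $K_1=KP_1$. As $W$ is solvable and $O_{\ell'}(W)=1$, we have $C_{G[b]}(P_1)\leq K_1$. So only one block of $G[b]$ covers $c$, by \cite[Theorem 15.1]{Alp}. The claim now follows from (D1).

\emph{Step 4: descent.} An automorphism of a generic group of characteristic $\ell$ which centralises a Sylow $\ell$-subgroup is inner. Indeed, modulo that subgroup it is a product of diagonal, field and graph automorphisms, and these act faithfully on the quotient of the Sylow subgroup by the root subgroups of height greater than one. Hence $K$ induces inner automorphisms on $N''$. So $K=K_0N''$, where $K_0=C_K(N'')$. Moreover $K_0\cap N=N'Z(N'')$, and so $K_0/N'$ is an $\ell'$-group.

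An element of $K_0$ acts on $kNb$ as conjugation by a unit of $kN'b'\otimes Z(kN''b'')$. Reducing the second factor modulo its radical shows that it acts as an inner automorphism of $kN'b'$. By the Noether--Deuring theorem the same is true over $\F_q$.

The homogeneous units of $\F_qK_0b'$ which commute with $N'$ therefore form a central extension of $K_0/N'$ by
\[
Z(\F_qN'b')^\times=\F_q^\times\times\bigl(1+J(Z(\F_qN'b'))\bigr).
\]
The last factor is a central Sylow $\ell$-subgroup of this extension. Let $U_0$ be its unique complement, and put $U=U_0b''$. Then $U$ is $G$-stable, commutes with $N$, and maps onto $K/N$. The kernel of this map consists of elements $\lambda xb$ with $\lambda\in\F_q^\times$ and $x\in Z(N'')$. These are scalars of order dividing $(q-1)z$. Set
\[
M=(q-1)\,z\,m(G/K),\qquad Q=\ell^{o_\ell(M)}.
\]
Then $\F_q\subseteq\F_Q$ and $b''\in\F_QN''$, so Lemma~\ref{lemma descent} applies. Hence $\mf(B)$ divides $o_\ell(M)$.

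\emph{Step 5: counting.} Take $a$ and $\Pi$ from Proposition~\ref{prop mult}, and add to $\Pi$ the prime divisors of $(q-1)zw$. The primes in $\Pi$ still have sum $O(d)$. The sum of the first $t$ primes has order of magnitude $t^2\log t$, so
\[
|\Pi|=O\bigl(\sqrt{d/\log d}\bigr).
\]
By \eqref{eqn w}, $M_s$ divides $a$ for $s\notin\Pi$. Every prime power dividing $(q-1)zw$ is $O(d)$, so $o_\ell(M_s)=O(d^5)$ for $s\in\Pi$. Now
\[
\mf(B)\ \text{ divides }\ o_\ell(a)\prod_{s\in\Pi}o_\ell(M_s),
\]
and $\Sigma(o_\ell(a))\leq d$. Therefore
\[
\log\mf(B)\leq\log g(d)+O(|\Pi|\log d)=O\bigl(\sqrt{d\log d}\bigr).
\]
Finally, every prime divisor of $o_\ell(M_s)$ divides $s(s-1)$. So the prime divisors of $\mf(B)$ have sum at most $d+2\sum_{s\in\Pi}s=O(d)$.
\end{proof}

\end{document}
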